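\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\At}{\mathcal S}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Subcritical equilibrium states]{Subcritical equilibrium states\\ of quasi-lattice ordered monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A scale on a quasi-lattice ordered monoid defines a dynamics on the Toeplitz algebra. Bruce, Laca, Ramagge and Sims found its KMS states at and above the abscissa of convergence $\beta_c$ of the partition function. We describe the shape of the whole set $\Sigma$ of positive inverse temperatures that admit a KMS state. If the scale has finite sublevel sets, in particular if $\beta_c<\infty$, then $\Sigma$ is a closed additive semigroup consisting of a half-line and a set that can accumulate only at the endpoint of that half-line. The states are faithful above the endpoint and not faithful below it. Finitely generated monoids can have any finite number of subcritical KMS states, which settles the existence question of those authors, and infinitely many isolated temperatures can occur when $\beta_c<\infty$. For arbitrary scales, the sets $\Sigma$ are exactly the closed additive subsemigroups of $(0,\infty)$. For finitely generated monoids we find a further constraint on ratios of temperatures.
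\end{abstract}

\maketitle

\section*{Introduction}

The first thing to ask about the thermodynamics of a $C^*$-dynamical system is at which temperatures it can be in equilibrium. For systems built from monoids the answer reflects the combinatorics of common multiples. At low temperature the partition function converges and the equilibrium states are Gibbs states. At high temperature their existence is a positivity problem involving infinitely many inequalities.

Let $(G,P)$ be a quasi-lattice ordered group, and let $N:P\to[1,\infty)$ be multiplicative with $N(p)>1$ for $p\ne e$. Write $\Sigma$ for the set of $\beta>0$ at which the associated dynamics has a KMS$_\beta$ state, and $\beta_c$ for the abscissa of convergence of $\sum_pN(p)^{-\beta}$. When $0<\beta_c<\infty$, the main theorem of Bruce, Laca, Ramagge and Sims \cite[Theorem 3.5]{BLRS} gives a unique KMS$_\beta$ state for each $\beta\ge\beta_c$, faithful if $\beta>\beta_c$. For finitely generated $P$ they show that any remaining points of $\Sigma$ come from roots of the clique polynomial. They leave open whether such points exist, and whether there is a similar restriction for infinitely generated monoids \cite[Remark 4.6]{BLRS}.

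Afsar, Larsen and Neshveyev \cite{ALN} expressed existence as a system of inequalities, and proved that finitely generated right-angled Artin monoids have no subcritical states. The criterion was extended to right LCM monoids in \cite{NS,GLL}. Gazdag, Laca and Larsen \cite{GLL} also reduced it to finitely many inequalities for finite-type Artin monoids, and found a gap next to $\beta=0$ for braid monoids. Related boundary measures are studied in \cite{AGJM}. As far as we know, both problems from \cite{BLRS} have remained open. We solve them here.

Sections~\ref{sec:setup} and~\ref{sec:char} recall the existence criterion and show that $\Sigma$ is closed under addition. In Section~\ref{sec:main} we prove our main result, Theorem~\ref{thm:main}. If $N$ has finite sublevel sets, there is a threshold $\beta_*\le\beta_c$ such that
\[
\Sigma=D\cup\{\beta>0:\beta\ge\beta_*\},\qquad D\subset(0,\beta_*),
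\]
and $D\cap(0,b]$ is finite for every $b<\beta_*$. The threshold separates the faithful states from the others. The proof replaces the growth of $P$ by the growth of partitions of $P$ made by successive divisibility tests. In Section~\ref{sec:buildings} affine buildings provide finitely generated monoids with
\[
\Sigma=\{1,\dots,d-2\}\cup[d-1,\infty),\qquad\beta_c=d-1,
\]
and examples with $\beta_c<\infty$ in which $D$ is infinite. In Section~\ref{sec:all} we show that, once the finiteness assumption is dropped, every closed additive semigroup occurs as $\Sigma$. We do not obtain a list of the sets $D$ that occur in Theorem~\ref{thm:main}. Section~\ref{sec:ratio} shows that for finitely generated monoids the natural guess, that finiteness and additivity are the only constraints, is false.

\section{Scales and clique functions}\label{sec:setup}

Throughout, $(G,P)$ is quasi-lattice ordered \cite{N92}. Thus $P$ is a submonoid of $G$ with $P\cap P^{-1}=\{e\}$, and for the order $x\le y\iff x^{-1}y\in P$, every nonempty finite set $K$ with an upper bound has a least one, $\vee K$. A finite subset of $P$ with an upper bound is a \emph{clique}, and $\vee\emptyset=e$. We write $p\vee q=\infty$ if $\{p,q\}$ is not a clique. The isometries $L_p\e_x=\e_{px}$ on $\ell^2(P)$ generate $C^*_\lambda(P)$, which is the closed span of the $L_pL_q^*$. It is a quotient of the universal algebra $C^*(P)$ generated by Nica-covariant isometries $v_p$.

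A \emph{scale} is a multiplicative map $N:P\to[1,\infty)$ with $N^{-1}(1)=\{e\}$. It is \emph{proper} if $\{p:N(p)\le r\}$ is finite for every $r$. The dynamics is $\alpha_t(L_p)=N(p)^{it}L_p$, and similarly on $C^*(P)$. Put
\[
Z(\beta)=\sum_{p\in P}N(p)^{-\beta},\qquad \beta_c=\inf\{\beta>0:Z(\beta)<\infty\},
\]
and let $\Sigma=\Sigma(P,N)$ be the set of $\beta\in(0,\infty)$ for which $C^*_\lambda(P)$ has a KMS$_\beta$ state. We use the following facts, numbered as in the September 2017 version of \cite{BLRS}.

\begin{prop}\label{prop:known}
Let $N$ be a scale.
\begin{enumerate}
\item If $P$ is finitely generated, then $\beta_c<\infty$. If $\beta_c<\infty$, then $N$ is proper. If $N$ is proper, then $\inf_{p\ne e}N(p)>1$ \cite[Lemma 3.1]{BLRS}.
\item If $\inf_{p\ne e}N(p)>1$ and $\beta>0$, then every KMS$_\beta$ state $\varphi$ of $C^*(P)$ satisfies $\varphi(v_pv_q^*)=\delta_{p,q}N(p)^{-\beta}$ \cite[Proposition 2.2]{BLRS}.
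\item Suppose that $P$ is finitely generated and $\beta_c>0$. Let $\At$ be the set of minimal elements of $P\setminus\{e\}$, and define $C_\At$ by \eqref{eq:clique} below. Then $Z(\beta)C_\At(\beta)=1$ for $\beta>\beta_c$, and $C_\At$ vanishes at $\beta_c$ and on $\Sigma\cap(0,\beta_c)$ \cite[Corollary 4.2, Proposition 4.5]{BLRS}.
\end{enumerate}
\end{prop}

Let $\B$ be the algebra of subsets of $P$ generated by the cones $pP$. The functions $1_{pP}$ span the $\B$-simple functions. They are linearly independent, as one sees by evaluating a relation at a minimal $p$ that occurs in it. So for each $s\in\mathbb C$ there is a unique finitely additive complex measure $\mu_s$ on $\B$ with $\mu_s(pP)=N(p)^{-s}$. It satisfies $\mu_s(pA)=N(p)^{-s}\mu_s(A)$. We shall only integrate simple functions.

For finite $F\subset P$ let $\Omega_F=P\setminus\bigcup_{q\in F}qP$. The \emph{clique function} of $F$ is
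\begin{equation}\label{eq:clique}
C_F(s)=\mu_s(\Omega_F)=\sum_{\text{cliques }K\subset F}(-1)^{|K|}N(\vee K)^{-s}.
\end{equation}
It is entire, and $|C_F(s)|\le2^{|F|}$ for $\Re s\ge0$. Let $\F$ be the family of finite subsets of $P\setminus\{e\}$. If $F\in\F$, then $C_F(\beta)\to1$ as $\beta\to+\infty$, while if $e\in F$, then $C_F=0$. With
\[
p\backslash F=\{p^{-1}(p\vee q):q\in F,\ p\vee q\ne\infty\}
\]
we have
\begin{equation}\label{eq:cell}
pP\cap\Omega_F=p\,\Omega_{p\backslash F},\qquad |p\backslash F|\le|F|.
\end{equation}
A nonempty set $B$ of this form is a \emph{cell}. Its least element is $p$, which we denote by $p_B$. Every member of $\B$ is a finite disjoint union of cells.

\section{Characterisation of the equilibrium temperatures}\label{sec:char}

The following criterion is due to Afsar, Larsen and Neshveyev \cite{ALN}; see also \cite[Section 3]{NS}. We include a proof in order to keep track of faithfulness.

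\begin{prop}\label{prop:crit}
Let $N$ be a scale and $\beta>0$. The following are equivalent: $\beta\in\Sigma$; $C^*(P)$ has a KMS$_\beta$ state; $C_F(\beta)\ge0$ for all $F\in\F$; $\mu_\beta$ is positive. In that case
\[
\varphi_\beta(L_pL_q^*)=\delta_{p,q}N(p)^{-\beta}
\]
defines a KMS$_\beta$ state of $C^*_\lambda(P)$. It is faithful if and only if $C_F(\beta)>0$ for all $F\in\F$.
\end{prop}

\begin{proof}
KMS states pull back to $C^*(P)$, and a KMS$_\beta$ state there takes the value $C_F(\beta)$ at the projection $\prod_{q\in F}(1-v_qv_q^*)$. If all $C_F(\beta)\ge0$, then $\mu_\beta$ is nonnegative on cells, hence positive.

Suppose $\mu_\beta$ is positive. Taking the diagonal of an operator is a faithful conditional expectation $E$ onto $\ell^\infty(P)$, and $E(L_pL_q^*)=\delta_{p,q}1_{pP}$. So $\varphi_\beta=\mu_\beta\circ E$ extends to a state. Let $X=L_pL_q^*$ and $Y=L_rL_s^*$. Both $XY$ and $YX$ have zero diagonal unless $pq^{-1}=sr^{-1}$. In that case $YX$ is the indicator of $A=qP\cap rP$, and $XY$ is that of $pq^{-1}A$. Hence $\varphi_\beta(XY)=(N(p)/N(q))^{-\beta}\varphi_\beta(YX)$, which is the KMS condition. Finally, $\varphi_\beta$ is faithful exactly when $\mu_\beta$ is faithful on the uniform closure of the simple functions, that is, when every cell has positive measure.
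\end{proof}

The linear map $1_{pP}\mapsto1_{pP\times pP}$ is multiplicative. It therefore sends $1_A$, for $A\in\B$, to the indicator of a set $\widetilde A\subset P\times P$, which is a finite disjoint union of rectangles with sides in $\B$. Checking on cones gives
\begin{equation}\label{eq:double}
\mu_{\beta+\gamma}(A)=(\mu_\beta\otimes\mu_\gamma)(\widetilde A).
\end{equation}
This is the usual reason why products of completely monotone functions are completely monotone.

\begin{prop}\label{prop:semigroup}
For every scale, $\Sigma$ is closed in $(0,\infty)$ and $\Sigma+\Sigma\subset\Sigma$. In particular, either $\Sigma=(0,\infty)$ or $\Sigma$ is bounded away from $0$. For a direct sum with the product scale,
\[
\Sigma\Big(\bigoplus_iP_i,\prod_iN_i\Big)=\bigcap_i\Sigma(P_i,N_i).
\]
\end{prop}

\begin{proof}
Closedness follows from Proposition~\ref{prop:crit}, and additivity from \eqref{eq:double}. A subsemigroup of $(0,\infty)$ with arbitrarily small elements is dense. A finite subset of $\bigoplus_iP_i$ lies in a finite subsum, and on a finite sum $\mu_\beta$ is the product of the measures of the summands. This gives the last assertion.
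\end{proof}

\section{Growth of partitions and the threshold temperature}\label{sec:main}

Consider a rooted binary tree of height at most $n$ whose vertices are cells. Suppose that each internal vertex $A'$ has a label $q\in P$, and that its children are $A'\cap qP$ and $A'\setminus qP$. We call these the \emph{positive} and the \emph{negative} child. The leaves partition the root $A$, and we call this a partition of $A$ \emph{of depth $n$}.

If the root is $P$ and $B$ is a leaf, then $p_B$ is the join of the labels at which the path to $B$ takes the positive child. Applying \eqref{eq:cell} to the other labels on the path, we write
\[
B=p_B\Omega_{F_B},\qquad F_B\in\F,\quad|F_B|\le n.
\]
For $\beta>0$ define
\[
Y_n(A,\beta)=\sup_\Pi\sum_{B\in\Pi}N(p_B)^{-\beta},\qquad
h(\beta)=\limsup_{n\to\infty}\frac1n\log Y_n(P,\beta),
\]
where $\Pi$ runs over the partitions of $A$ of depth $n$, and put $Y_n(\emptyset,\beta)=0$. The numbers $Y_n(P,\beta)\in[1,2^n]$ are nondecreasing in $n$. The function $h$ is nonnegative and nonincreasing.

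The first lemma is an argument of F{\o}lner type.

\begin{lem}\label{lem:folner}
If $h(\beta)=0$, then $\beta\in\Sigma$.
\end{lem}

\begin{proof}
We omit $\beta$ from the notation. Since $pP\cap qP$ is empty or of the form $pcP$, the partitions of $pP$ of depth $n$ are the translates of those of $P$. Thus $Y_n(pP)=N(p)^{-\beta}Y_n(P)$.

If $\{A_i\}$ is a partition of a cell $A$ of depth $k$, then
\begin{equation}\label{eq:sandwich}
Y_n(A)\le\sum_iY_n(A_i)\le Y_{n+k}(A).
\end{equation}
Indeed, a partition $\Pi$ of $A$ of depth $n$ restricts to a partition of each $A_i$ of depth $n$, and for $B\in\Pi$ the element $p_B$ is the least element of the piece $B\cap A_i$ that contains it. This gives the first inequality. The second follows by grafting trees onto the leaves $A_i$.

Fix $F\in\F$ with $|F|=k$. For $J\subset F$ let $A_J$ be the set of $x\in P$ with $\{q\in F:q\le x\}=J$. If $K\subset F$ is a clique, the nonempty $A_J$ with $J\supset K$ form a partition of $(\vee K)P$ of depth $k$. If $K$ is not a clique, they are all empty. Since $h(\beta)=0$, the ratio $Y_{n+k}(P)/Y_n(P)$ tends to $1$ along a subsequence. Along this subsequence \eqref{eq:sandwich} gives
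\[
\sum_{J\supset K}\frac{Y_n(A_J)}{Y_n(P)}\longrightarrow N(\vee K)^{-\beta}
\]
for each clique $K$. Multiplying by $(-1)^{|K|}$ and summing over $K$, we obtain $C_F(\beta)=\lim Y_n(A_\emptyset)/Y_n(P)\ge0$.
\end{proof}

\begin{lem}\label{lem:escape}
Let $\gamma\in\Sigma$, and suppose $C_F(\gamma)=0$ for some $F\in\F$. Put $k=|F|$ and $\eta=\min_{q\in F}N(q)>1$. For every $n$ there is a partition $\Pi_n$ of $P$ of depth $kn$ such that $N(p_B)\ge\eta^n$ for all $B\in\Pi_n$ with $\mu_\gamma(B)>0$.
\end{lem}

\begin{proof}
Let $\Pi_0=\{P\}$. To obtain $\Pi_{n+1}$, split each $B\in\Pi_n$ by the $k$ cones $p_BqP$ with $q\in F$. Each new piece lies in one of these cones or in the null set $p_B\Omega_F$.
\end{proof}

To bound $h$ from above we use a weighted form of Kraft's inequality for prefix codes. For $0<\e<1$ put $\kappa(\e)=-\log(1-\e)-\e\log\e$. This tends to $0$ with $\e$.

\begin{lem}\label{lem:kraft}
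Let $\beta\in\Sigma$, $M\ge1$ and $0<\e<1$. Let $\Pi'$ be a subset of a partition of $P$ of depth $n$. Suppose that for each $B\in\Pi'$ there is a finitely additive probability measure $\nu_B\le M\mu_\beta$ on $\B$ with $\nu_B(cP)\le\e$ for all $c\in F_B$. Then
\[
\sum_{B\in\Pi'}N(p_B)^{-\beta}\le Me^{n\kappa(\e)}.
\]
\end{lem}

\begin{proof}
Given $x\in P$, descend the tree at random. At a vertex with label $q\not\le x$, take the negative child. At a vertex with label $q\le x$, take the positive child with probability $1-\e$ and the negative child with probability $\e$.

For a leaf $B$ and $y\in P$, let $r_B(y)$ be the number of negative steps on the path to $B$ whose label is $\le p_By$. Then $r_B$ is a sum of at most $n$ functions $1_{cP}$ with $c\in F_B$. If $x=p_By$, the labels of all positive steps on this path are $\le x$. So the descent ends at $B$ with probability at least $(1-\e)^n\e^{r_B(y)}$. For each $x$ the probabilities of the leaves add up to $1$. Integrating in $x$ against $\mu_\beta$ gives
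\[
\sum_{B\in\Pi'}N(p_B)^{-\beta}\int\e^{r_B}\,d\mu_\beta\le(1-\e)^{-n}.
\]
Since $\int r_B\,d\nu_B\le\e n$, Jensen's inequality yields
\[
\int\e^{r_B}\,d\mu_\beta\ge M^{-1}\int\e^{r_B}\,d\nu_B\ge M^{-1}\e^{\e n}.\qedhere
\]
\end{proof}

Properness enters in the construction of the measures $\nu_B$.

\begin{lem}\label{lem:limit}
Let $N$ be proper, and let $\beta_j\in\Sigma$ converge to $\beta\in(0,\infty)$. Suppose that for each $F\in\F$ we have $C_F(\beta_j)>0$ for all large $j$. Then $h(\beta_j)\to0$.
\end{lem}

\begin{proof}
We first show that for each $F\in\F$ there are $M_F$ and $j_F$ such that the conditional probabilities satisfy
\begin{equation}\label{eq:conditional}
\mu_{\beta_j}(cP\mid\Omega_F)\le M_FN(c)^{-\beta/2}\qquad(c\in P,\ j\ge j_F).
\end{equation}
Let $d\ge0$ be the order of vanishing of $C_F$ at $\beta$. There is $a>0$ such that $C_F(\beta_j)\ge a|\beta_j-\beta|^d$ for large $j$, where $0^0=1$. If $d>0$, then $\beta_j\ne\beta$ for large $j$. By \eqref{eq:cell},
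\[
0\le N(c)^{-\beta_j}C_{c\backslash F}(\beta_j)=\mu_{\beta_j}(cP\cap\Omega_F)\le C_F(\beta_j),
\]
so $C_{c\backslash F}$ vanishes to order at least $d$ at $\beta$. This function is bounded by $2^{|F|}$ on the disc $|s-\beta|\le\beta$. On that disc the Schwarz lemma gives
\[
|C_{c\backslash F}(s)|\le2^{|F|}\beta^{-d}|s-\beta|^d,
\]
uniformly in $c$. This proves \eqref{eq:conditional} with $M_F=2^{|F|}\beta^{-d}a^{-1}$.

Fix $m\ge3$. Since $N$ is proper, we can choose $F_1\subset\dots\subset F_{m+1}$ in $\F$ successively so that $M_{F_i}N(c)^{-\beta/2}\le1/m$ for all $c\notin F_{i+1}\cup\{e\}$. For large $j$ put
\[
\nu=\frac1m\sum_{i=1}^m\mu_{\beta_j}(\,\cdot\mid\Omega_{F_i}).
\]
Let $c\ne e$. The $i$th conditional probability of $cP$ is $0$ if $c\in F_i$, and is at most $1/m$ if $c\notin F_{i+1}$. There is at most one other index $i$, so $\nu(cP)\le2/m$. Also $\nu\le C_{F_m}(\beta_j)^{-1}\mu_{\beta_j}$. Lemma~\ref{lem:kraft} now applies to every partition of every depth, with $\nu_B=\nu$. It gives $h(\beta_j)\le\kappa(2/m)$ for large $j$. Since $m$ is arbitrary, the result follows.
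\end{proof}

Define the \emph{threshold} by
\[
\beta_*=\sup\{\beta>0:C_F(\beta)=0\text{ for some }F\in\F\}\in[0,\infty],
\]
where $\sup\emptyset=0$.

\begin{thm}\label{thm:main}
Let $(G,P)$ be a quasi-lattice ordered group with a proper scale $N$; for example, any scale with $\beta_c<\infty$. Then $\Sigma$ is a closed additive subsemigroup of $(0,\infty)$, and for $\beta\in\Sigma$ the state $\varphi_\beta$ is the unique KMS$_\beta$ state. Moreover:
\begin{enumerate}
\item every $\beta\in(0,\infty)$ with $\beta\ge\beta_*$ belongs to $\Sigma$, and $\varphi_\beta$ is faithful on $C^*_\lambda(P)$ for $\beta>\beta_*$;
\item $\Sigma\cap(0,b]$ is finite for every $b<\beta_*$;
\item if $\beta\in\Sigma$ and $\beta<\beta_*$, then $C_F(\beta)=0$ for some $F\in\F$, and $\varphi_\beta$ is not faithful;
\item $\beta_*=\inf\{\beta>0:h(\beta)=0\}\le\beta_c$, and $\beta_*=\beta_c$ if $P$ is finitely generated.
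\end{enumerate}
\end{thm}

\begin{proof}
The opening assertions are Propositions~\ref{prop:semigroup} and~\ref{prop:known}(1),(2). For $F\in\F$, the function $C_F$ has no zero in $(\beta_*,\infty)$ and tends to $1$ at infinity, so it is positive there. Proposition~\ref{prop:crit} and closedness give (1).

Let $\beta_h=\inf\{\beta>0:h(\beta)=0\}$. Given $\gamma>\beta_h$, choose $\beta<\gamma$ with $h(\beta)=0$. Then $h(\gamma)=0$, so $\gamma\in\Sigma$ by Lemma~\ref{lem:folner}. If $C_F(\gamma)=0$ for some $F\in\F$, then Lemma~\ref{lem:escape} gives
\[
1\le\sum_{B\in\Pi_n,\ \mu_\gamma(B)>0}N(p_B)^{-\gamma}
\le\eta^{-n(\gamma-\beta)}Y_{kn}(P,\beta)\longrightarrow0,
\]
which is absurd. Hence $\beta_*\le\beta_h$.

If $C_F(\beta)>0$ for all $F\in\F$, then Lemma~\ref{lem:limit}, applied to the constant sequence, gives $h(\beta)=0$. So $\beta\ge\beta_h\ge\beta_*$, which proves (3). Since this applies to every $\beta>\beta_*$, it also shows that $\beta_h=\beta_*$. The pieces of a partition have distinct least elements, so $Y_n(P,\beta)\le Z(\beta)$ and $\beta_h\le\beta_c$. Proposition~\ref{prop:known}(3) completes the proof of (4).

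Suppose that distinct points $\beta_j\in\Sigma$ converge to $\beta\in(0,\beta_*)$. The zeros of each $C_F$ with $F\in\F$ are isolated, so Lemma~\ref{lem:limit} applies and $h(\beta_j)\to0$. But for $\beta<\beta'<\beta_*$ we have $h(\beta_j)\ge h(\beta')>0$ for large $j$, by (4). So $\Sigma$ has no accumulation point in $(0,\beta_*)$. In particular, if $\beta_*>0$, then $\Sigma\ne(0,\infty)$, and $\Sigma$ is bounded away from $0$ by Proposition~\ref{prop:semigroup}. This proves (2).
\end{proof}

\begin{remark}\label{rem:primes}
Parts (2) and (3) give an infinitely generated counterpart of \cite[Proposition 4.5]{BLRS} without continuing an infinite clique series. The passage from $\beta_c$ to $\beta_*$ is necessary. For any scale on the additive monoid $\NN$ we have $\Sigma=(0,\infty)$. By Proposition~\ref{prop:semigroup} the same holds for the multiplicative monoid $\NN^\times$ with $N(n)=n^{1/b}$, although here $\beta_c=b$.
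\end{remark}

\section{Subcritical states from affine buildings}\label{sec:buildings}

In this section $q$ is a prime power and $d\ge3$. Let $\Bbbk=\mathbb F_q((y))$, $\mathcal O=\mathbb F_q[[y]]$ and $\Lambda=\mathcal O^d$. Cartwright and Steger \cite{CS} constructed a subgroup $\Gamma$ of $\mathrm{PGL}_d(\Bbbk)$ that acts simply transitively on the homothety classes of $\mathcal O$-lattices in $\Bbbk^d$; see also \cite[Section 4]{LSV}. That groups acting in this way on buildings lead to Garside groups is known from work of Haettel and Huang \cite{HH}. The role of Haar measure below is analogous to its role at the exceptional value $\beta=1$ of the Connes--Marcolli system \cite{LLN}.

\begin{thm}\label{thm:building}
There is a lattice ordered group $(G,P)$, with $P$ generated by $(q^d-1)/(q-1)$ elements, and a scale equal to $q$ on each generator, such that
\[
\beta_c=d-1,\qquad\Sigma=\{1,2,\dots,d-2\}\cup[d-1,\infty).
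\]
\end{thm}

\begin{proof}
Let $\widetilde\Gamma$ be the preimage of $\Gamma$ in $\mathrm{GL}_d(\Bbbk)$, and let $G=\widetilde\Gamma/\mathcal O^\times$. Since $\widetilde\Gamma$ contains the scalars, $G$ acts transitively on $\mathcal O$-lattices. An element of $\widetilde\Gamma$ that fixes $\Lambda$ is a scalar, and hence lies in $\mathcal O^\times$. So the action is simply transitive.

Put $P=\{g\in G:g\Lambda\subset\Lambda\}$. Then $g\le g'$ exactly when $g\Lambda\supset g'\Lambda$. Thus $G$ is lattice ordered, and joins correspond to intersections. The index $N(p)=[\Lambda:p\Lambda]$ is a scale. Composition series show that $P$ is generated by the set $\At$ of elements of index $q$, which correspond to the hyperplanes of $\Lambda/y\Lambda$.

The number of sublattices whose Hermite normal form has diagonal $(y^{a_0},\dots,y^{a_{d-1}})$ is $q^{\sum_jja_j}$. Therefore $\beta_c=d-1$ and
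\[
Z(\beta)=\prod_{j=0}^{d-1}(1-q^{j-\beta})^{-1}\qquad(\beta>d-1).
\]
By Proposition~\ref{prop:known}(3) and analytic continuation, $C_\At(s)=\prod_j(1-q^{j-s})$, and the subcritical points of $\Sigma$ are among $1,\dots,d-2$.

Conversely, $N(p)^{-1}$ is the normalised Haar measure of $p\Lambda\subset\Lambda$. By inclusion--exclusion, $C_F(1)$ is the Haar measure of $\Lambda\setminus\bigcup_{p\in F}p\Lambda$. So $1\in\Sigma$, and by additivity $\Sigma$ contains every positive integer. Theorem~\ref{thm:main} supplies the half-line.
\end{proof}

For $q=2$ and $d=3$ this is a monoid with seven generators, clique polynomial $(1-t)(1-2t)(1-4t)$ in $t=2^{-\beta}$, and a KMS state at $\beta_c/2$. The next corollary shows that Theorem~\ref{thm:main}(2) cannot be improved to finiteness of $\Sigma\cap(0,\beta_*)$.

\begin{cor}
For every $b\in[1,\infty)$ there is a lattice ordered group with a scale such that $\beta_c=b$, $\beta_*=1$ and
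\[
\Sigma=\{\tfrac14\}\cup\{1-2^{-i}:i\ge1\}\cup[1,\infty).
\]
\end{cor}

\begin{proof}
For $i\ge2$ take the monoid of Theorem~\ref{thm:building} with $q=2$ and $d=2^i$, and raise its scale to the power $2^i$. Its set $\Sigma_i$ consists of the positive multiples of $2^{-i}$ together with $[1-2^{-i},\infty)$. The intersection of the $\Sigma_i$ is the displayed set. The partition function of the direct sum converges for $\beta>1$, because
\[
\sum_{i\ge2}\sum_{j=0}^{2^i-1}2^{j-2^i\beta}\le\sum_{i\ge2}2^{2^i(1-\beta)}<\infty.
\]
Adding the summand $\NN^\times$ of Remark~\ref{rem:primes} makes $\beta_c=b$ and does not change $\Sigma$. Theorem~\ref{thm:main} gives $\beta_*=1$.
\end{proof}

\section{Realisation of closed semigroups}\label{sec:all}

We now prove the converse of the first assertion of Proposition~\ref{prop:semigroup}. We begin by excluding one given exponent on a finite lattice, and then make that lattice homogeneous. Completely monotone functions on finite lattices whose admissible exponents form several intervals were found by Baslingker and Dan \cite{BD}. Here we need to retain an arbitrary semigroup of exponents.

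For a finite set $V$ let $R_V=\RR[z_v:v\in V]/(z_v^2:v\in V)$, with basis $z^A=\prod_{v\in A}z_v$ for $A\subset V$. Write $[z^A]f$ for a coefficient of $f$, and $f\ge0$ if all coefficients are nonnegative. An element $c$ with zero constant term is nilpotent, so $e^c$ is a finite sum.

\begin{lem}\label{lem:algebra}
Let $T\subset(0,\infty)$ be nonempty and compact, and let $S$ be the additive semigroup it generates. For each real $x\notin S\cup\{0\}$ there are $V$ and $c\in R_V$, with zero constant term, such that $e^{\beta c}\ge0$ for all $\beta\in T$ and $e^{xc}\not\ge0$.
\end{lem}

\begin{proof}
Call $c$ \emph{good} if it has zero constant term and $e^{\beta c}\ge0$ for all $\beta\in T$. Let $\delta=\min T$. We prove the lemma for $x<m\delta$ by induction on $m\ge0$. For $x<0$, a single variable $c=z$ will do.

Let $0<x<m\delta$. For $\beta\in T$ we have $x-\beta\notin S\cup\{0\}$ and $x-\beta<(m-1)\delta$. So there is a good $c_\beta$ with $e^{(x-\beta')c_\beta}\not\ge0$ for $\beta'=\beta$, and hence for all $\beta'$ near $\beta$. By compactness, a sum of finitely many $c_\beta$ in disjoint sets of variables is a good element $c\in R_V$ with
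\[
e^{(x-\beta)c}\not\ge0\qquad\text{for all }\beta\in T.
\]
We may assume that $e^{xc}\ge0$, since otherwise we are done. Let $\tau$ be the linear functional that sums the coefficients. Then $\tau(z^Ae^{\beta c})\ge1$ for all $A$ and all $\beta\in T\cup\{x\}$.

Given $\beta\in T$, choose $B$ with $[z^B]e^{(x-\beta)c}<0$. For small $\e>0$ the functional
\[
\ell(f)=[z^B](e^{-\beta c}f)+\e\tau(f)
\]
is negative at $e^{xc}$ and strictly positive at every $z^Ae^{\beta c}$. By compactness again, there are functionals $\ell_1,\dots,\ell_r$, all negative at $e^{xc}$, such that for each $\beta\in T$ one of them is positive at every $z^Ae^{\beta c}$. Rescale them so that $|\ell_j(z^Ae^{\beta c})|\le1$ for all $A$ and all $\beta\in T\cup\{x\}$.

Identify $R_V^{\otimes n}$ with $R_U$, where $U$ consists of $n$ copies of $V$. Let $\tilde c$ be the sum of the $n$ copies of $c$, and put
\[
\lambda=\sum_{j=1}^r(\tau+\ell_j)^{\otimes n}-\tau^{\otimes n}.
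\]
Let $\beta\in T$ and $A\subset U$. At the elementary tensor $z^Ae^{\beta\tilde c}$ every term of the sum over $j$ is nonnegative, and one of them is at least the value of $\tau^{\otimes n}$. So $\lambda(z^Ae^{\beta\tilde c})\ge0$. On the other hand, $0\le(\tau+\ell_j)(e^{xc})<\tau(e^{xc})$ for all $j$, so $\lambda(e^{x\tilde c})<0$ for large $n$. Fix such an $n$.

The element $g=\sum_{A\subset U}\lambda(z^{U\setminus A})z^A$ satisfies $[z^B](gf)=\lambda(z^{U\setminus B}f)$ for all $f\in R_U$. Add a new variable $z_0$ and put $c'=\tilde c+z_0g$. Then
\[
e^{\beta c'}=e^{\beta\tilde c}+\beta z_0ge^{\beta\tilde c}.
\]
Hence $c'$ is good, and $[z_0z^U]e^{xc'}=x\lambda(e^{x\tilde c})<0$.
\end{proof}

Let $X$ be a lattice and $W:X\to\RR$. Call $\beta>0$ \emph{admissible} for $(X,W)$ if $e^{-\beta W}$ is completely monotone, that is, if
\[
\sum_{K\subset F}(-1)^{|K|}e^{-\beta W(\vee(K\cup\{x\}))}\ge0
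\]
for all $x\in X$ and finite $F\subset X$. As in Section~\ref{sec:setup}, this means that giving mass $e^{-\beta W(x)}$ to $\{y:y\ge x\}$ defines a positive finitely additive measure on the ring generated by these sets. Admissibility passes to sublattices and to increasing unions. It also passes to finite products with the sum of the weights, and is unaffected by adding a constant to $W$.

\begin{lem}\label{lem:finite}
Let $T$ and $S$ be as in Lemma~\ref{lem:algebra}, and let $x\in(0,\infty)\setminus S$. There is a finite lattice $L$ with a strictly increasing function $W$ for which every $\beta\in T$ is admissible and $x$ is not.
\end{lem}

\begin{proof}
Take $c\in R_V$ from Lemma~\ref{lem:algebra}. After adding a small positive multiple of $\sum_vz_v$, all coefficients of $e^{\beta c}$ are strictly positive for $\beta\in T$, and still $e^{xc}\not\ge0$. In particular, the linear coefficients of $c$ are positive.

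Regard $c$ as a polynomial function on $\RR^V$ of degree at most one in each variable. Let $L$ be the set of subsets of $V$, ordered by reverse inclusion, and put $W(A)=-c(\e1_A)$. This is strictly increasing for small $\e>0$. The signed measure associated with $e^{-\beta W}$ gives the point $A$ the mass
\[
\sum_{B\subset A}(-1)^{|A\setminus B|}e^{\beta c(\e1_B)}
=\e^{|A|}\big([z^A]e^{\beta c}+O(\e)\big),
\]
because the left side is a mixed finite difference. The error term is uniform for $\beta\in T\cup\{x\}$. So every sufficiently small $\e$ works.
\end{proof}

\begin{lem}\label{lem:group}
Let $W$ be strictly increasing on a finite lattice $L$. There is a countable amenable lattice ordered group $(G,P)$ with a scale $N$ such that $\inf_{p\ne e}N(p)>1$ and $\Sigma(P,N)$ is the admissible set of $(L,W)$.
\end{lem}

\begin{proof}
Fix $o\in L$, and $\delta>0$ such that $W(x')-W(x)\ge\delta$ whenever $x<x'$. We enlarge $L$ in stages. At each stage we have a countable lattice $X\supset L$ and an extension of $W$ with the same bound $\delta$ and the same admissible set. We also have a countable solvable group $H$ acting freely on $X$ by lattice automorphisms, each of which changes $W$ by an additive constant. We start with $X=L$ and $H$ trivial.

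Suppose $y\in X\setminus Ho$. Put $o_n=y$ for $n<0$ and $o_n=o$ for $n\ge0$. Let $X'$ be the lattice of sequences $(x_n)_{n\in\ZZ}$ in $X$ that agree with $(o_n)$ in all but finitely many places, with
\[
W'((x_n))=W(o)+\sum_n\big(W(x_n)-W(o_n)\big).
\]
Embed $X$ in $X'$ by varying the coordinate $0$ of $(o_n)$. Then $W'$ extends $W$ and has the same bound $\delta$. It has the same admissible set, because $X'$ is an increasing union of finite powers of $X$.

The solvable group $H'=(\bigoplus_\ZZ H)\rtimes\ZZ$ acts on $X'$, coordinatewise and by shifts. The copy of $H$ in coordinate $0$ extends the given action. The right shift changes $W'$ by the constant $W(y)-W(o)$, and carries the image of $o$ to the image of $y$. The action is free. Indeed, if an element with shift component $k$ fixes $(x_n)$, then $Hx_n=Hx_{n-k}$ for all $n$. Since $Hy\ne Ho$, this forces $k=0$, and then the element is trivial because $H$ acts freely.

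Iterate this step, using a diagonal enumeration so that every point of every stage eventually lies in the orbit of $o$. The union $G$ of the groups is countable and amenable, and it acts simply transitively on the union $X_\infty$ of the lattices. Put $P=\{g:go\ge o\}$. Then $g\mapsto go$ is an order isomorphism of $G$ onto $X_\infty$. The formula $N(g)=e^{W(go)-W(o)}$ defines a homomorphism, and $N\ge e^\delta$ on $P\setminus\{e\}$. By transitivity and Proposition~\ref{prop:crit}, $\Sigma(P,N)$ is the admissible set of $X_\infty$, which is that of $L$.
\end{proof}

\begin{thm}\label{thm:all}
A set $S\subset(0,\infty)$ equals $\Sigma(P,N)$ for some quasi-lattice ordered group and some scale if and only if $S$ is closed in $(0,\infty)$ and $S+S\subset S$. The group can be chosen countable, amenable and lattice ordered, with exactly one KMS$_\beta$ state for each $\beta\in S$.
\end{thm}

\begin{proof}
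Necessity is Proposition~\ref{prop:semigroup}. For $S=(0,\infty)$ take $P=\NN$. Otherwise $S$ is bounded away from $0$. For $x\in(0,\infty)\setminus S$, the semigroup $S\cup[x+1,\infty)$ omits $x$ and is generated by its intersection $T$ with $(0,2x+2]$, which is compact. Lemmas~\ref{lem:finite} and~\ref{lem:group}, together with additivity, give $(P_x,N_x)$ with $S\subset\Sigma(P_x,N_x)$ and $x\notin\Sigma(P_x,N_x)$. Countably many of the open sets $(0,\infty)\setminus\Sigma(P_x,N_x)$ cover the complement of $S$. The corresponding direct sum $P$ has $\Sigma=S$.

Any $p,q\in P$ lie in a finite subsum $P'$, and $N$ is bounded away from $1$ on $P'\setminus\{e\}$. A KMS$_\beta$ state $\varphi$ of $C^*(P)$ pulls back to one of $C^*(P')$. So Proposition~\ref{prop:known}(2) determines $\varphi(v_pv_q^*)$, which proves uniqueness.
\end{proof}

\begin{remark}
Take $S=[2,3]\cup[4,\infty)$ and $x=7/2$. The single monoid $P_x$ shows that properness in Theorem~\ref{thm:main} cannot be weakened to $\inf_{p\ne e}N(p)>1$.
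\end{remark}

\section{An obstruction for finitely generated monoids}\label{sec:ratio}

In view of Theorem~\ref{thm:all}, one might expect every additive semigroup consisting of a finite set and a closed half-line to come from a finitely generated monoid. To disprove this we need two more growth estimates. The second uses the analogue of the deletion recurrence for independence polynomials \cite{SS}.

\begin{lem}\label{lem:subexp}
Let $N$ be a proper scale on $P\ne\{e\}$.
\begin{enumerate}
\item If $\sigma\in\Sigma$, then $\sum_{B\in\Pi,\ \mu_\sigma(B)>0}N(p_B)^{-\sigma}\le e^{o(n)}$, uniformly over partitions $\Pi$ of $P$ of depth $n$.
\item $|C_F(1)|\le e^{o(n)}$, uniformly over $F\subset P$ with $|F|\le n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix $m\ge3$. Choose $F_1\subset\dots\subset F_{m+1}$ in $\F$ successively so that $N(c)^{-\sigma}\le a_i/m$ for $c\notin F_{i+1}\cup\{e\}$, where $a_i$ is the least positive value of $C_F(\sigma)$ for $F\subset F_i$. If $\mu_\sigma(B)>0$, then $\Omega_{F_B\cap F_i}$ has positive measure, and hence measure at least $a_i$. Put
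\[
\nu_B=\frac1m\sum_{i=1}^m\mu_\sigma(\,\cdot\mid\Omega_{F_B\cap F_i})\le a_m^{-1}\mu_\sigma.
\]
For $c\in F_B$, the $i$th conditional probability of $cP$ is $0$ if $c\in F_i$, and at most $1/m$ if $c\notin F_{i+1}$. So $\nu_B(cP)\le2/m$, and Lemma~\ref{lem:kraft} bounds the sum by $a_m^{-1}e^{n\kappa(2/m)}$. Since $m$ is arbitrary, (1) follows.

(2) List the values of $1/N$ on $P\setminus\{e\}$, with multiplicity, as $t_1\ge t_2\ge\cdots$. Then $t_j\to0$. If $F\in\F$ has $n\geq1$ elements, some $c\in F$ has $N(c)^{-1}\le t_n$. With $F'=F\setminus\{c\}$, equation \eqref{eq:cell} gives
\[
C_F(1)=C_{F'}(1)-N(c)^{-1}C_{c\backslash F'}(1).
\]
By induction, $|C_F(1)|\le\prod_{j\le n}(1+t_j)=e^{o(n)}$ whenever $|F|\le n$.
\end{proof}

\begin{thm}\label{thm:ratio}
There is a Lebesgue null set $R\subset(0,\infty)$ with the following property. For every finitely generated quasi-lattice ordered monoid and every scale, if $\beta,\gamma\in\Sigma$ and $\beta+\gamma\le\beta_c$, then $\gamma/\beta\in R$.
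\end{thm}

\begin{proof}
We use the fact that a real-analytic subset of a second countable real-analytic manifold is a countable union of real-analytic submanifolds \cite[Section 2]{BM}.

For $u\in(0,\infty)^k$, let $V(u)$ be the set of $u'\in(0,\infty)^k$ such that every rational polynomial vanishing at $(e^{-u_i})_i$ also vanishes at $(e^{-u'_i})_i$. By Hilbert's basis theorem, these sets are analytic and there are countably many of them, even as $k$ varies. Write each as a countable union of analytic submanifolds. For any two of these submanifolds $M_1,M_2$ in the same $\RR^k$, write the analytic set
\[
\{(u,v,\rho)\in M_1\times M_2\times(0,\infty):v=\rho u\}
\]
as a countable union of submanifolds. Let $R$ be the set of all critical values of the coordinate $\rho$ on all the manifolds so obtained, where every point of a zero-dimensional manifold is critical. By Sard's theorem $R$ is null.

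Suppose that $\beta,\gamma\in\Sigma$, $\sigma=\beta+\gamma\le\beta_c$ and $\rho=\gamma/\beta\notin R$. Let $\At=\{s_1,\dots,s_k\}$, $u=(\beta\log N(s_i))_i$ and $v=\rho u$. Since $\rho\notin R$, there are smooth curves $u(t)\in V(u)$ and $v(t)\in V(v)$, through $u$ and $v$ at $t=0$, with $v(t)=(\rho+t)u(t)$. Differentiating gives $\dot v(0)-\rho\dot u(0)=u$, so
\[
u(-\rho t)+v(t)=u+v+tu+o(t).
\]
Hence there are $u'\in V(u)$ and $v'\in V(v)$ such that $u'+v'$ exceeds $u+v$ in every coordinate.

Each relation among the $s_i$ gives a binomial vanishing at $(e^{-u_i})_i$. So $s_i\mapsto e^{u'_i}$ extends to a scale $N_1$, and likewise $v'$ gives a scale $N_2$. Let $N'=N_1N_2$, which is proper because $P$ is finitely generated. For some $\e>0$ we have $N'\ge N^{\sigma+\e}$ on $\At$, and hence on $P$.

Let $m_1$, $m_2$ and $m'$ be the signed measures on $\B$ that give $pP$ the masses $N_1(p)^{-1}$, $N_2(p)^{-1}$ and $N'(p)^{-1}$. The mass of a given $A\in\B$ is a fixed integer polynomial in the masses of the cones $s_iP$. So $\mu_\beta(A)=0$ implies $m_1(A)=0$, and $\mu_\gamma(A)=0$ implies $m_2(A)=0$. If $\mu_\sigma(A)=0$, then by \eqref{eq:double} and positivity, $\widetilde A$ is a finite disjoint union of rectangles $A_1\times A_2$ with $\mu_\beta(A_1)\mu_\gamma(A_2)=0$. Therefore $m'(A)=(m_1\otimes m_2)(\widetilde A)=0$.

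By Proposition~\ref{prop:known}(3), $C_\At(\sigma)=0$. Take the partitions $\Pi_n$ given by Lemma~\ref{lem:escape} for $\sigma$ and $\At$. Applying Lemma~\ref{lem:subexp}(1) to $N$ and Lemma~\ref{lem:subexp}(2) to $N'$, we obtain
\[
1=m'(P)=\sum_{B\in\Pi_n,\ \mu_\sigma(B)>0}N'(p_B)^{-1}m'(\Omega_{F_B})
\le\eta^{-\e n}e^{o(n)}.
\]
This is false for large $n$.
\end{proof}

\begin{remark}
Thus, for almost every $\rho>1$ and every $b\ge1+\rho$, the semigroup generated by $\{1,\rho\}\cup[b,\infty)$ is not the set $\Sigma$ of any finitely generated monoid. Theorem~\ref{thm:building} shows that $R$ must contain every positive rational. We do not know exactly which discrete parts occur, either for finitely generated monoids or for proper scales.
\end{remark}

\end{document}
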